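\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\OML}{\Cat{OMLatGal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\nul}{\underline{0}}
\newcommand{\MO}{\mathrm{MO}_2}
\newcommand{\KSub}{\mathrm{KSub}}

\title{Orthomodular Lattices, Tensors\\ and Dagger Kernel Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacobs showed that orthomodular lattices and Galois connections form a
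dagger kernel category with biproducts, and asked whether this category
also has tensors. We prove that it has none: every monoidal structure
has the zero object as unit, and the biproduct is the only dagger
monoidal structure. Boolean algebras form the largest full subcategory
with a dagger tensor. We also show that his representation of dagger
kernel categories by orthomodular lattices cannot be replaced by a
faithful one.
\end{abstract}

\section{Introduction}\label{IntroSec}

The category \OML{} has orthomodular lattices as objects and Galois
connections as morphisms. It goes back to Crown~\cite{Crown}. The main
theorem of Jacobs~\cite{Jacobs} about it has two parts: \OML{} is a
dagger kernel category, in the sense of~\cite{HeunenJacobs}, with dagger
biproducts $\oplus$; and every dagger kernel category \Cat{D} has a
structure preserving functor $\KSub\colon\Cat{D}\to\OML$. The first open
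question in~\cite[Section~5]{Jacobs} is whether the structure of \OML{}
also includes a tensor $\otimes$, as needed to describe compound
systems. Here we answer this question and determine all dagger monoidal
structures on \OML.

We call any monoidal structure a \emph{tensor} if its unit is not the
zero object $\nul$. This is a minimal requirement. It follows, for
instance, from closedness, or from $X\otimes\nul\cong\nul$. We assume no
symmetry, no distributivity over $\oplus$ and no universal property.
Our results are the following.
\begin{enumerate}[(1)]
\item The category \OML{} has no tensor, whether compatible with the
  dagger or not. Neither has any full subcategory that contains a
  non-Boolean atomic lattice (Theorem~\ref{NoTensorThm} and
  Corollary~\ref{NoTensorCor}).

\item Up to isomorphism, $\oplus$ is the only dagger monoidal structure
  on \OML{} (Corollary~\ref{OnlyBiprodCor}). This is a consequence of a
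  stronger fact, which involves neither unit nor associativity:
  \begin{enumerate}[$\bullet$]
  \item every dagger functor $B\colon\OML\times\OML\to\OML$ satisfies
    $B(f,g)=B(f,0)\vee B(0,g)$ (Theorem~\ref{SplitThm});
  \item therefore every dagger endofunctor of \OML{} that preserves
    $\nul$ preserves kernels and biproducts too
    (Corollary~\ref{EndoCor}).
  \end{enumerate}

\item A full subcategory with a dagger tensor consists of Boolean
  algebras. The full subcategory \Cat{BoolGal} of all Boolean algebras
  does have a dagger tensor, and it acts on \OML{}
  (Theorem~\ref{BoolThm} and Proposition~\ref{PowerProp}).

\item No map of dagger kernel categories $\Cat{Hilb}\to\OML$ is
  faithful. There is also a finite dagger kernel category without a
  faithful such map (Theorem~\ref{HilbThm} and Example~\ref{FiniteEx}).
\end{enumerate}
Points (1) and (2) also hold for finite orthomodular lattices, for
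complete ones, and for every non-Boolean variety, as far as tensors and
bifunctors on these subcategories are concerned.

Negative results on products of quantum logics have a long history.
Randall and Foulis~\cite{RandallFoulis} gave a counterexample for
products that are required to carry product probability measures.
Aerts~\cite{Aerts}, Pulmannov\'a~\cite{Pulmannova} and
Ischi~\cite{Ischi} obtained obstructions for products whose atoms, or
pure states, come from pairs of those of the factors. A monoidal
structure supplies no probability measures, and $X\otimes Y$ may have
any number of entangled elements. Our obstruction has a different
source, namely functoriality with respect to \emph{all} Galois
connections, including closure operators onto finite sublattices. This
is why it does not conflict with the tensor product of Hilbert spaces.
Orthomodularity is essential: complete lattices with join preserving
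maps have at least two tensors~\cite{Shmuely,Tull}. The category \OML{}
and its complete variant have recently been studied further
in~\cite{BPL,BPS}, and we use the description of morphisms given there.

Section~\ref{PrelimSec} collects the facts about orthomodular lattices
that we need. Section~\ref{FunctorSec} contains the basic constraint on
functors into \OML. It is applied to tensors in Section~\ref{TensorSec}
and to arbitrary dagger functors in Section~\ref{DaggerSec}.
Section~\ref{FaithfulSec} is about faithfulness, and
Section~\ref{ConclusionSec} lists what remains open.

\section{Orthomodular lattices and linear maps}\label{PrelimSec}

Our general reference is~\cite{Kalmbach}. We write $x\perp y$ for
$x\le y^\perp$, and $\down k$ for the orthomodular lattice of elements
below $k$, with orthocomplement $x\mapsto k\wedge x^\perp$. The Sasaki
projection onto $k$ is $\varphi_k(t)=k\wedge(k^\perp\vee t)$.

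A function $f\colon X\to Y$ between orthomodular lattices is
\emph{linear} if there is a function $f^\dag\colon Y\to X$ such that
\[
f(x)\perp y \iff x\perp f^\dag(y).
\]
Equivalently, $f$ has a right adjoint as a map of posets. Sending a
Galois connection $(f_*,f^*)$ to $x\mapsto f_*(x)^\perp$ identifies
\OML{} with the dagger category of linear maps, under ordinary
composition~\cite{BPL,BPS}. We make this identification throughout, and
use the following facts without comment.
\begin{enumerate}[$\bullet$]
\item Linear maps preserve existing joins. Sasaki projections are linear
  and self-adjoint. Lattice isomorphisms are linear, even if they do not
  preserve $\perp$.
\item Each homset has finite joins, computed pointwise. Composition and
  $\dag$ preserve them.
\item One has $f(x)=0$ iff $x\le f^\dag(1)^\perp$ iff $f^\dag f(x)=0$.
  The kernel of $f$ is the inclusion of $\down f^\dag(1)^\perp$.
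\item The biproduct $X\oplus Y$ is the Cartesian product. We write
  $\kappa_i$ and $\pi_i=\kappa_i^\dag$ for coprojections and
  projections. Further, $\langle f,g\rangle(x)=(f(x),g(x))$ and
  $[f,g](x,y)=f(x)\vee g(y)$.
\item An element $x\in X$ is identified with the map $2\to X$ sending $1$
  to $x$, where $2=\{0,1\}$. For $m\in X$ we define
  $\eps_m=(m^\perp)^\dag\colon X\to 2$, so that
  \[
  \eps_m(v)=0\iff v\le m,
  \qquad\text{and}\qquad
  \eps_{m\wedge n}=\eps_m\vee\eps_n.
  \]
  Thus $x\eps_m$ sends $v$ to $0$ if $v\le m$, and to $x$ otherwise.
\item For a finite sublattice $L\subseteq X$ containing $0$ and $1$, let
  $c_L(v)$ be the least element of $L$ above $v$. Then $c_L\colon X\to X$
  is linear. So is $\sigma c_L$, for each lattice automorphism $\sigma$
  of $L$. Both are composites of left adjoints.
\end{enumerate}

Orthomodularity will be used in the following forms.

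\begin{lem}\label{OMLem}
In an orthomodular lattice:
\begin{enumerate}[(1)]
\item if $p\perp u$ and $r\le u$, then $u\wedge(r\vee p)=r$;
\item if $p\perp u$ and $p\le v\le p\vee u$, then $(u\wedge v)\vee p=v$;
\item $t\vee\varphi_k(t)=t\vee\varphi_{k^\perp}(t)
  =\varphi_k(t)\vee\varphi_{k^\perp}(t)$ for all $t,k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $r\le u\wedge(r\vee p)\le p^\perp\wedge(r\vee p)=r$.
For (2), use $v=p\vee(p^\perp\wedge v)$ and
$p^\perp\wedge v\le p^\perp\wedge(p\vee u)=u$. For (3), put
$v=t\vee\varphi_k(t)$. It lies between $\varphi_k(t)$ and
$\varphi_k(t)\vee k^\perp=t\vee k^\perp$, so
$v=(k^\perp\wedge v)\vee\varphi_k(t)$ by (2). Applying
$\varphi_{k^\perp}$ to these two expressions for $v$ gives
$\varphi_{k^\perp}(t)=k^\perp\wedge v$. Hence
$v=\varphi_k(t)\vee\varphi_{k^\perp}(t)$. Now interchange $k$ and
$k^\perp$.
\end{proof}

The next lemma is in the spirit of the classical theory of quantifiers
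and Sasaki projections~\cite{Janowitz,Kalmbach}.

\begin{lem}\label{IdemLem}
Let $f\colon X\to X$ be linear.
\begin{enumerate}[(1)]
\item If $f\le\id$, then each $t$ can be written as $t=f(t)\vee t'$ with
  $f(t')=0$.
\item If $f$ is a self-adjoint idempotent, then $t\le f(t)$ for all
  $t\le f(1)$. In particular $f\ge\id$ if, moreover, $f$ has zero kernel.
\item If $f$ is self-adjoint and fixes all $t\le f(1)$, then
  $f=\varphi_{f(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) take $t'=t\wedge f(t)^\perp$; then $f(t')\le t'\wedge f(t)=0$.
For (2) put $z=f(t)$ and $w=f(z^\perp)$. Since $z^\perp$ is orthogonal
to $f(t)=z=f(z)$, the element $w$ is orthogonal to $t$ and to $z$. Also
$f(1)=z\vee w$. So $t\le w^\perp\wedge(z\vee w)=z$. For (3) put
$k=f(1)$. Then $f(k^\perp)=0$, and therefore
$f(t)=f(t\vee k^\perp)=f(\varphi_k(t)\vee k^\perp)=\varphi_k(t)$.
\end{proof}

\begin{defi}
A \emph{diamond} in $X$, with top $e\neq0$, consists of elements
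$a_0,a_1,a_2,a_3$ such that $a_i\wedge a_j=0$ and $a_i\vee a_j=e$ for all
$i\ne j$. It is \emph{orthogonal} if $a_0\perp a_3$ and $a_1\perp a_2$.
\end{defi}

The four atoms of the six-element orthomodular lattice $\MO$ form an
orthogonal diamond. We need two standard facts about non-Boolean
lattices~\cite{Beran,Kalmbach}.
\begin{enumerate}[$\bullet$]
\item An orthomodular lattice is Boolean iff $y\wedge b=0$ always
  implies $y\perp b$.
\item A non-Boolean orthomodular lattice has a subalgebra
  $2^n\times\MO$, because the free orthomodular lattice on two generators
  is $2^4\times\MO$. So it contains an orthogonal diamond, and the
  variety it generates contains $\MO$.
\end{enumerate}

\section{Functors and diamonds}\label{FunctorSec}

Let \Cat{C} be a full subcategory of \OML{} containing $2$. A functor
$F\colon\Cat{C}\to\OML$ is \emph{reduced} if it preserves zero maps. It
is \emph{additive} if it also preserves binary joins of maps, and it is a
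\emph{dagger functor} if $F(f^\dag)=F(f)^\dag$.

Suppose that $F$ is reduced, and put $S=F(2)$. For $x,m\in X$, $y\in S$
and $t\in F(X)$ we write
\[
x\cdot y=F(x)(y)\in F(X)
\qquad\text{and}\qquad
t[m]=F(\eps_m)(t)\in S.
\]
One may think of $x\cdot y$ as a pure tensor and of $t[m]$ as a slice of
$t$. The product $\cdot$ binds more tightly than $\vee$. Both
$y\mapsto x\cdot y$ and $t\mapsto t[m]$ preserve joins, and
\[
F(f)(x\cdot y)=f(x)\cdot y,\qquad
F(x\eps_m)(t)=x\cdot t[m],\qquad
(x\cdot y)[m]=\begin{cases}0&\text{if }x\le m,\\ y&\text{otherwise.}\end{cases}
\]
If $F$ is additive, then $x\mapsto x\cdot y$ preserves finite joins and
$t[m\wedge n]=t[m]\vee t[n]$. If $F$ is a dagger functor, then
\begin{equation}\label{AdjEqn}
t\perp x\cdot y\iff t[x^\perp]\perp y .
\end{equation}

All our results on monoidal structures rest on the following
observation. It uses that the members of a diamond can be permuted
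freely, and that one of them can be discarded by a closure operator.

\begin{lem}\label{DiamondLem}
Let $F$ be reduced, and let $a_0,\dots,a_3$ be a diamond with top $e$ in
$X\in\Cat{C}$. Put $L=\{0,a_0,\dots,a_3,e,1\}$ and $c=c_L$. For $b,z\in S$
define
\[
u=a_0\cdot z\vee a_1\cdot b
\qquad\text{and}\qquad
D=\{r\le u\mid F(c)(r)=r\}.
\]
If $r\mapsto r[a_2]$ is injective on $D$, then $r[a_2]=r[0]$ for all
$r\in D$.
\end{lem}

\begin{proof}
Let $d=c_{L\setminus\{a_3\}}$. Let $\tau=\sigma c$, where $\sigma$ is the
automorphism of $L$ that swaps $a_2$ and $a_3$. Both maps fix $a_0$ and
$a_1$, so $F(d)$ and $F(\tau)$ fix $u$. Since $cd=d$ and $c\tau=\tau$,
they map $D$ into $D$. By inspection,
\[
\eps_{a_2}d=\eps_{a_2},\qquad
\eps_{a_3}d=\eps_0,\qquad
\eps_{a_3}\tau=\eps_{a_2},\qquad
\eps_0\tau=\eps_0 .
\]
The first equation and injectivity give $F(d)(r)=r$ for $r\in D$. The
second then gives $r[a_3]=r[0]$ for all $r\in D$. Apply this to
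$F(\tau)(r)$. By the last two equations, the result is $r[a_2]=r[0]$.
\end{proof}

For additive functors the injectivity follows from a single
orthogonality relation.

\begin{prop}\label{AdditiveProp}
In the situation of Lemma~\ref{DiamondLem}, suppose that $F$ is additive
and that $p=a_2\cdot b$ is orthogonal to $u$. If $y\le b\vee z$ and
$y\wedge b=0$, then $y\le z$.
\end{prop}

\begin{proof}
The following equation between endomaps of $X$ holds:
\[
c\vee a_2\eps_{a_0}\vee1\eps_e
\;=\;
a_0\eps_{a_2}\vee a_2\eps_{a_0}\vee1\eps_e .
\]
Indeed, both sides send $v$ to $c(v)$ if $c(v)\in\{0,a_0,a_2,e,1\}$, and
to $e$ if $c(v)\in\{a_1,a_3\}$. We apply $F$ and evaluate at $r\in D$.
As $r[e]\le u[e]=0$ and $r[a_0]\le u[a_0]=b$, taking the join with $p$
yields
\[
r\vee p=a_0\cdot r[a_2]\vee p .
\]
By Lemma~\ref{OMLem}(1), $r$ is thus determined by $r[a_2]$. So
Lemma~\ref{DiamondLem} applies.

Now put $v=p\vee a_0\cdot y$ and $r=u\wedge v$. We have $v\le p\vee u$,
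because
\[
p\vee u= e\cdot b\vee a_0\cdot z\ge a_0\cdot(b\vee z).
\]
Hence $r\vee p=v$ by Lemma~\ref{OMLem}(2). Since $p[a_2]=0$, this gives
$r[a_2]=v[a_2]=y$. The map $F(c)$ fixes $u$ and $v$, and $F(c)\ge\id$ by
additivity, so $r\in D$. Therefore
\[
y=r[a_2]=r[0]=r[a_0]\vee r[a_1].
\]
Here $r[a_0]\le y\wedge u[a_0]=y\wedge b=0$ and $r[a_1]\le u[a_1]=z$. So
$y\le z$.
\end{proof}

\section{Tensors}\label{TensorSec}

In this section \Cat{C} is an arbitrary full subcategory of \OML.

\begin{defi}
A \emph{tensor} on \Cat{C} is a monoidal structure $(\otimes,I)$ such that
$I$ has more than one element. It is a \emph{dagger tensor} if
$(f\otimes g)^\dag=f^\dag\otimes g^\dag$ for all $f,g$.
\end{defi}

\begin{lem}\label{UnitLem}
The unit of a tensor is isomorphic to $2$.
\end{lem}

\begin{proof}
The endomaps of a monoidal unit commute. If $a\in I$ is non-zero, then
$(a\eps_0)(1\eps_0)=a\eps_0$ and $(1\eps_0)(a\eps_0)=1\eps_0$. Hence
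$a=1$.
\end{proof}

We therefore take $I=2$ and suppress the coherence
isomorphisms~\cite{MacLane}. Elements $x\in X$ and $y\in Y$ give an
element $x\otimes y\in X\otimes Y$. It depends linearly on each argument,
since $x\otimes y=(X\otimes y)(x)=(x\otimes Y)(y)$.

Associativity turns out to force linearity on the level of morphisms as
well. The argument is related to the familiar fact that duals make a
tensor distribute over sums, see for instance~\cite{Houston}.

\begin{prop}\label{AutoAddProp}
For any tensor on \Cat{C}, the functors $-\otimes Y$ and $Y\otimes-$ are
additive.
\end{prop}

\begin{proof}
It suffices to treat $-\otimes Y$, since a monoidal structure can be
reversed. Every zero map factors through $0\colon2\to2$. The map
$0\otimes Y\colon Y\to Y$ sends $y$ to $0\otimes y=0$. So the functor is
reduced. If all objects have at most two elements, then so do all homsets,
and we are done.

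Otherwise choose $W\in\Cat{C}$ with non-zero elements $w_1$ and
$w_2=w_1^\perp$. Define
\[
\beta=(w_1^\dag\otimes w_1^\dag)\vee(w_2^\dag\otimes w_2^\dag)
\colon W\otimes W\to2
\qquad\text{and}\qquad
s=w_1^\dag\vee w_2^\dag\colon W\to 2 .
\]
Evaluating on elements shows that $\beta\circ(w_i\otimes W)=w_i^\dag$. As
$w_1\vee w_2=1$, also $\beta\circ(1\otimes W)=s$. For $Z\in\Cat{C}$,
$x\in W$ and $t\in W\otimes Z$, associativity gives
\[
\big((\beta\circ(x\otimes W))\otimes Z\big)(t)=(\beta\otimes Z)(x\otimes t).
\]
The right-hand side is linear in $x$. Taking $x=w_1,w_2,1$ we obtain
\begin{equation}\label{SumEqn}
s\otimes Z=(w_1^\dag\otimes Z)\vee(w_2^\dag\otimes Z).
\end{equation}

Given $f_1,f_2\colon X\to X'$, let
$h=(w_1\otimes f_1)\vee(w_2\otimes f_2)\colon X\to W\otimes X'$. Then
$(w_i^\dag\otimes X')h=f_i$, and so $(s\otimes X')h=f_1\vee f_2$
by~\eqref{SumEqn}. Using~\eqref{SumEqn} once more, with $Z=X'\otimes Y$,
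\begin{align*}
(f_1\vee f_2)\otimes Y
&=(s\otimes X'\otimes Y)(h\otimes Y)\\
&=\textstyle\bigvee_i\,(w_i^\dag\otimes X'\otimes Y)(h\otimes Y)
 =(f_1\otimes Y)\vee(f_2\otimes Y). \qedhere
\end{align*}
\end{proof}

\subsection{Arbitrary tensors}

For a general tensor the orthocomplement of $X\otimes Y$ need not be
related to those of $X$ and $Y$. In the presence of atoms we can still
find the orthogonal pair that Proposition~\ref{AdditiveProp} asks for.

\begin{thm}\label{NoTensorThm}
If \Cat{C} has a tensor, then any two distinct atoms of an object of
\Cat{C} are orthogonal.
\end{thm}

\begin{proof}
Suppose that $b,y\in X$ are distinct atoms that are not orthogonal. We use
the notation of Section~\ref{FunctorSec} for the additive functor
$F=-\otimes X$. Thus $S=X$ and $x\cdot x'=x\otimes x'$. The proof has four
steps.
\begin{enumerate}[(a)]
\item \emph{The map $x\mapsto x\otimes b$ is an order isomorphism
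  $X\to\down(1\otimes b)$.}

  It has the monotone left inverse $X\otimes\eps_0$. If $t\le1\otimes b$,
  then $(X\otimes\eps_b)(t)=0$. As $b$ is an atom we have
  $\id\vee1\eps_b=b\eps_0\vee1\eps_b$. Applying the additive functor
  $X\otimes-$ gives $t=(X\otimes\eps_0)(t)\otimes b$, which proves
  surjectivity.

  Consequently the lattice $X$ carries a second orthocomplement
  $(-)^\circ$, again orthomodular, defined by
  $x^\circ\otimes b=(1\otimes b)\wedge(x\otimes b)^\perp$.

\item \emph{There is a diamond in $X$, with top $e$, such that $a_0$ is an
  atom, $a_1$ is a coatom of $\down e$, and $a_1\le a_2^\circ$.}

  The coatom $b^\perp$ is above neither $b$ nor $y$. Let $a_2$ be the atom
  $(b^\perp)^\circ$, and choose $a_0\in\{b,y\}$ different from $a_2$. Then
  $a_0\not\le a_2^\circ$, and so $a_2\not\le a_0^\circ$. Put
  \[
  e=a_0\vee a_2,\qquad a_1=e\wedge a_2^\circ,\qquad a_3=e\wedge a_0^\circ .
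  \]
  We have $a_1\wedge a_3=e\wedge e^\circ=0$. The other five pairwise meets
  are $0$ because $a_0$ and $a_2$ are atoms. The orthocomplement
  $x\mapsto e\wedge x^\circ$ of $\down e$ permutes the four elements, so all
  pairwise joins are $e$. Finally $a_1$ is a coatom of $\down e$, being the
  orthocomplement of the atom $a_2$.

\item \emph{There is a $z\in X$ with $b\vee z=1$ and $b\not\le z$ such that
  $p=a_2\otimes b$ is orthogonal to $a_0\otimes z\vee a_1\otimes b$.}

  Let $R=e\otimes b\vee a_0\otimes1$ and $u=R\wedge p^\perp$. Then
  $p\vee u=R$ and $a_1\otimes b\le u$. Moreover $u[e]\le R[e]=0$ and
  $u[a_0]\le R[a_0]=b$. We have
  \[
  \id\vee a_1\eps_{a_0}\vee1\eps_e
  \;=\;a_0\eps_{a_1}\vee a_1\eps_{a_0}\vee1\eps_e .
  \]
  Indeed, both sides fix $0$ and $a_0$, send each non-zero $v\le a_1$ to
  $a_1$, send every other $v\le e$ to $e$, and send all remaining elements
  to $1$. Apply $F$, evaluate at $u$, and take the join with
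  $a_1\otimes b$. This gives
  \[
  u=a_0\otimes z\vee a_1\otimes b,\qquad\text{where } z=u[a_1].
  \]
  Now $1=R[0]=p[0]\vee u[0]=b\vee z$. If $b\le z$, then
  $u\ge e\otimes b\ge p$, and so $p=0$. This is impossible since $p[0]=b$.

\item By Proposition~\ref{AdditiveProp}, every element of $X$ whose meet with
  $b$ is $0$ lies below $z$. In particular $b^\perp\le z$. As $b^\perp$ is a
  coatom and $z\neq1$, we get $z=b^\perp$. But $y\wedge b=0$ as well, so
  $y\le b^\perp$, a contradiction. \qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{NoTensorCor}
Every monoidal structure on \OML{} has unit $\nul$. The same holds for every
full subcategory that contains a non-Boolean atomic lattice, and in
particular for the finite orthomodular lattices, for the complete ones, and
for each non-Boolean variety.
\end{cor}

\begin{proof}
In an atomic orthomodular lattice each element is the join of the atoms below
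it. If distinct atoms are orthogonal, then $y\wedge b=0$ implies $y\perp b$,
so the lattice is Boolean. Each of the listed categories contains $\MO$.
\end{proof}

\subsection{The Boolean case}

For dagger tensors no atoms are needed.

\begin{thm}\label{BoolThm}
If \Cat{C} has a dagger tensor, then all objects of \Cat{C} are Boolean
algebras.
\end{thm}

\begin{proof}
Suppose that $X\in\Cat{C}$ is not Boolean, and choose an orthogonal diamond in
$X$. The functor $F=-\otimes X$ is an additive dagger functor. Let
$b\in S=F(2)$. By~\eqref{AdjEqn}, $a_2\cdot b$ is orthogonal to $a_1\cdot b$
and to $a_0\cdot b^\perp$. Proposition~\ref{AdditiveProp}, with $z=b^\perp$,
shows that $y\wedge b=0$ implies $y\perp b$. So $S$ is Boolean. But $S$ is
isomorphic to $X$ as a lattice, which is a contradiction.
\end{proof}

This bound is attained. The construction is the bounded Boolean power, whose
role as a tensor product is known from Foulis and Pt\'ak~\cite{FoulisPtak}. We
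only have to check that it is functorial for linear maps.

\begin{prop}\label{PowerProp}
There is a dagger functor $\otimes\colon\Cat{BoolGal}\times\OML\to\OML$, with
coherent natural unitary isomorphisms
\[
2\otimes Y\cong Y,\qquad A\otimes2\cong A,\qquad
(A\otimes A')\otimes Y\cong A\otimes(A'\otimes Y).
\]
It restricts to a dagger tensor on \Cat{BoolGal}.
\end{prop}

\begin{proof}
Let $A\otimes Y$ consist of the locally constant functions from the Stone
space of $A$ to $Y$, with pointwise operations. It is Boolean if $Y$ is. Write
$a\otimes y$ for the function with value $y$ on the clopen set $a$ and value
$0$ elsewhere. Every element is a finite join of such functions, and
$a\otimes y\perp a'\otimes y'$ iff $a\perp a'$ or $y\perp y'$. For linear maps
$f$ and $g$ it follows that
\[
\textstyle
\bigvee_i f(a_i)\otimes g(y_i)\perp\bigvee_j a'_j\otimes y'_j
\iff
\bigvee_i a_i\otimes y_i\perp\bigvee_j f^\dag(a'_j)\otimes g^\dag(y'_j).
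\]
So $\bigvee_i a_i\otimes y_i\mapsto\bigvee_i f(a_i)\otimes g(y_i)$ is well
defined and linear, with adjoint $f^\dag\otimes g^\dag$. Both sides of the
associativity isomorphism consist of the locally constant functions on the
product of the two Stone spaces. Functoriality, naturality and coherence are
clear on pure tensors, and these generate under finite joins.
\end{proof}

\section{Dagger functors and dagger monoidal structures}\label{DaggerSec}

It remains to consider monoidal structures with unit $\nul$. For these,
Proposition~\ref{AutoAddProp} is not available, and we shall use the dagger
in its place. Throughout this section \Cat{C} is a full subcategory of \OML{}
that contains $\nul$, $2$ and $M=\MO$ and is closed under $\oplus$. The atoms
of $M$ are $a_0,\dots,a_3$, with $a_0^\perp=a_3$ and $a_1^\perp=a_2$.

\begin{lem}\label{MonotoneLem}
Every dagger functor $F\colon\Cat{C}\to\OML$ is monotone: $f\le g$ implies
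$F(f)\le F(g)$.
\end{lem}

\begin{proof}
Let $f\le g\colon X\to Y$. The map $q(x,x')=(x\vee x',x\vee x')$ on
$X\oplus X$ is a self-adjoint idempotent with $q\ge\id$. So
$h=\langle\id,q\rangle$ satisfies $h^\dag h=q$ and $\pi_1h=\id$. Hence $F(h)$
is injective, and $F(q)=F(h)^\dag F(h)$ has zero kernel.
Lemma~\ref{IdemLem}(2) gives $F(q)\ge\id$. Therefore
\[
F(f)=F([f,g])F(\kappa_1)\le F([f,g])F(q)F(\kappa_1)=F(g). \qedhere
\]
\end{proof}

\subsection{Reduced dagger functors}

Let $F\colon\Cat{C}\to\OML$ be a reduced dagger functor, with $S=F(2)$. For an
atom $m$ of $M$, let $Z_m$ be the largest $t\in F(M)$ with $t[m]=0$. The next
lemma replaces additivity.

\begin{lem}\label{SasakiLem}
Let $x$ and $m$ be distinct atoms of $M$.
\begin{enumerate}[(1)]
\item For $y,y'\in S$ one has $(x\cdot y\vee m\cdot y')\wedge Z_m=m\cdot y'$.
\item For $t\in F(M)$ and $t'=(t\vee x\cdot1)\wedge Z_m$ one has
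  \[
  t\vee x\cdot t[m]\;=\;t\vee t'\;=\;x\cdot t[m]\vee t' .
  \]
\end{enumerate}
\end{lem}

\begin{proof}
We first show that each $t\le x\cdot1$ has the form $x\cdot y$. Put
$j=\langle\id,\eps_x\rangle\colon M\to M\oplus2$. Since $jx=\kappa_1x$, we have
\[
F(j)(t)\le F(\kappa_1x)(1)\le F(\kappa_1\pi_1)(1).
\]
The self-adjoint idempotent $F(\kappa_1\pi_1)$ is below the identity, by
Lemma~\ref{MonotoneLem}. By Lemma~\ref{IdemLem}(2) it therefore fixes
$F(j)(t)$, which means that $F(j)(t)=F(\kappa_1)(t)$. As $x$ is an atom,
\[
[\id,1]\,j=\id\vee1\eps_x=x\eps_0\vee1\eps_x=[x\eps_0,1]\,j .
\]
Hence $t=F([\id,1]\kappa_1)(t)=F([x\eps_0,1]\kappa_1)(t)=x\cdot t[0]$.

Now assume that $m=x^\perp$. Then $Z_m=(x\cdot1)^\perp$ by~\eqref{AdjEqn}, and
$m\cdot y'\le Z_m$. So (1) follows from Lemma~\ref{OMLem}(1). The map
$F(xx^\dag)\colon t\mapsto x\cdot t[m]$ is self-adjoint and sends $1$ to
$x\cdot1$. By the previous paragraph it fixes everything below $x\cdot 1$. By
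Lemma~\ref{IdemLem}(3) it is the Sasaki projection onto $x\cdot1$. Since
$t'=\varphi_{Z_m}(t)$, point (2) is an instance of Lemma~\ref{OMLem}(3).

In general, choose a lattice automorphism $\tau$ of $M$ with
$\tau(m)=\tau(x)^\perp$. Then $F(\tau)$ is a lattice automorphism of $F(M)$. It
sends $v\cdot y$ to $\tau(v)\cdot y$ and $Z_m$ to $Z_{\tau(m)}$, and
$F(\tau)(t)[\tau(m)]=t[m]$. Neither (1) nor (2) mentions the orthocomplement of
$F(M)$. So both follow from the case already treated.
\end{proof}

\begin{prop}\label{ValueProp}
For every reduced dagger functor $F\colon\Cat{C}\to\OML$:
\begin{enumerate}[(1)]
\item $F(2)$ is Boolean;
\item if $F(M)$ is Boolean, then $F(2)\cong\nul$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), fix $b\in S$ and put
\[
u=a_0\cdot b^\perp\vee a_1\cdot b
\qquad\text{and}\qquad
p=(a_1\cdot b\vee a_0\cdot1)\wedge Z_{a_2}.
\]
Lemma~\ref{SasakiLem}(2), with $x=a_0$, $m=a_2$ and $t=a_1\cdot b$, gives
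\begin{equation}\label{LineEqn}
a_1\cdot b\vee a_0\cdot b=a_1\cdot b\vee p .
\end{equation}
Hence $p[a_3]\le b$. Also $p[a_2]=0$. By~\eqref{AdjEqn} these two facts say that
$p\perp u$. Equation~\eqref{LineEqn} further shows that
$p\vee u\ge a_0\cdot b\vee a_0\cdot b^\perp=a_0\cdot1$.

For $r\le u$ we have $(r\vee a_0\cdot1)\wedge Z_{a_2}\le p$. So
Lemma~\ref{SasakiLem}(2) yields
\[
r\vee p=a_0\cdot r[a_2]\vee p .
\]
By Lemma~\ref{OMLem}(1), the map $r\mapsto r[a_2]$ is injective on $\down u$.
Lemma~\ref{DiamondLem} applies with $X=M$ and $c=\id$, and shows that
$r[a_2]=r[0]$ for all $r\le u$.

Now suppose that $y\wedge b=0$. Put $v=p\vee a_0\cdot y$ and $r=u\wedge v$. Then
$r\vee p=v$ by Lemma~\ref{OMLem}(2), so $r[0]=r[a_2]=v[a_2]=y$. Since $F$ is
monotone,
\[
r[a_0]\le r[0]\wedge u[a_0]=y\wedge b=0 .
\]
Thus $r\le u\wedge Z_{a_0}=a_0\cdot b^\perp$, by Lemma~\ref{SasakiLem}(1). We
conclude that $y=r[a_2]\le b^\perp$. Hence $S$ is Boolean.

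For (2), let $\tau$ be the lattice automorphism of $M$ that swaps $a_1$ and
$a_3$. The lattice automorphism $F(\tau)$ preserves orthogonality, because
$F(M)$ is Boolean. From $a_0\cdot1\perp a_3\cdot1$ we therefore get
$a_0\cdot1\perp a_1\cdot1$. By~\eqref{AdjEqn} this says that $1\perp1$ in $S$.
\end{proof}

Point (1) is sharp, since each Boolean algebra $A$ is the value at $2$ of the
functor $A\otimes-$ from Proposition~\ref{PowerProp}.

\subsection{Bifunctors}

\begin{thm}\label{SplitThm}
Every dagger functor $B\colon\Cat{C}\times\Cat{C}\to\OML$ satisfies
\[
B(f,g)=B(f,0)\vee B(0,g).
\]
In particular, if $B(X,\nul)\cong\nul\cong B(\nul,Y)$ for all $X,Y$, then all
values of $B$ are zero.
\end{thm}

\begin{proof}
Consider the endomaps $e_1=B(\id,0)$ and $e_2=B(0,\id)$ of $B(X,Y)$, and let
\[
N(X,Y)=\{t\in B(X,Y)\mid e_1(t)=0=e_2(t)\}.
\]
This is a principal downset, and thus an orthomodular lattice. The maps $e_i$
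are natural in $X$ and $Y$. So $B(f,g)$ and $B(f^\dag,g^\dag)$ restrict to
mutually adjoint maps between these downsets, and $N$ is a dagger functor. It is
reduced in each variable, because $B(f,0)=B(f,0)e_1$ and $B(0,g)=B(0,g)e_2$.

By Proposition~\ref{ValueProp}(1) for $N(-,M)$, the lattice $N(2,M)$ is Boolean.
By Proposition~\ref{ValueProp}(2) for $N(2,-)$, it follows that
$N(2,2)\cong\nul$. On every object one has $\id\le1\eps_0$. So, by
Lemma~\ref{MonotoneLem}, the identity on $N(X,Y)$ is below $N(1\eps_0,1\eps_0)$.
The latter map factors through $N(2,2)$. Hence $N(X,Y)\cong\nul$ for all $X$ and
$Y$.

Lemma~\ref{MonotoneLem} also gives $e_1,e_2\le\id$. For $t\in B(X,Y)$ we can thus
use Lemma~\ref{IdemLem}(1) twice, to write
\[
t=e_1(t)\vee t'\qquad\text{and}\qquad t'=e_2(t')\vee t'',
\qquad\text{with } e_1(t')=0=e_2(t'').
\]
Since $t''\le t'$ we have $t''\in N(X,Y)$, so $t''=0$. This proves that
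$\id=e_1\vee e_2$. Composing with $B(f,g)$ gives the required equation. Under the
additional hypothesis, $e_1$ and $e_2$ both factor through $\nul$, so that
$\id=0$.
\end{proof}

\begin{cor}\label{OnlyBiprodCor}
Every monoidal structure on \Cat{C} with $(f\otimes g)^\dag=f^\dag\otimes g^\dag$
is isomorphic to $(\oplus,\nul)$. The isomorphism is unitary if the unitors are.
\end{cor}

\begin{proof}
The unit is $\nul$, by Corollary~\ref{NoTensorCor}. We thus have natural maps
\[
i_1\colon X\cong X\otimes\nul\to X\otimes Y
\qquad\text{and}\qquad
p_1\colon X\otimes Y\to X\otimes\nul\cong X,
\]
and similarly $i_2$ and $p_2$ for $Y$. Clearly $p_ki_k=\id$. The composites
$p_2i_1$ and $p_1i_2$ factor through $\nul\otimes\nul\cong\nul$. By
Theorem~\ref{SplitThm},
\[
i_1p_1\vee i_2p_2=(\id\otimes0)\vee(0\otimes\id)=\id .
\]
So $[i_1,i_2]\colon X\oplus Y\to X\otimes Y$ is a natural isomorphism, with
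inverse $\langle p_1,p_2\rangle$. If the unitors are unitary, then
$p_k=i_k^\dag$. By naturality and coherence, the associator and the unitors of
$\otimes$ commute with the coprojections. They therefore correspond to those of
$\oplus$.
\end{proof}

A second consequence is that the dagger and the zero object control the remaining
structure of \OML{} found in~\cite{Jacobs}.

\begin{cor}\label{EndoCor}
Every dagger functor $F\colon\OML\to\OML$ with $F(\nul)\cong\nul$ is additive, and
preserves dagger biproducts and dagger kernels.
\end{cor}

\begin{proof}
Theorem~\ref{SplitThm} for $B(X,Y)=F(X\oplus Y)$ gives
$\id=F(\kappa_1\pi_1)\vee F(\kappa_2\pi_2)$. So $F$ preserves dagger biproducts. It
is then additive, since $f\vee g=[f,g]\langle\id,\id\rangle$.

Let $i\colon\down k\to X$ be the kernel of $f$. Then $ii^\dag=\varphi_k$ and
$\eps_k=\eps_0f$. Suppose that $F(f)(t)=0$, so that $t[k]=0$. Applying $F$ to the
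equation $\id\vee1\eps_k=\varphi_k\vee1\eps_k$ gives $t=F(i)F(i)^\dag(t)$. Since
$F(f)F(i)=0$ and $F(i)^\dag F(i)=\id$, it follows that $F(i)$ is a dagger kernel of
$F(f)$.
\end{proof}

\section{Faithful representations}\label{FaithfulSec}

A map of dagger kernel categories is a functor that preserves the dagger, the zero
object and kernels. Jacobs proved that $\KSub\colon\Cat{D}\to\OML$ is always such a
map~\cite[Section~3]{Jacobs}. In general it is not faithful: on the category
\Cat{Hilb} of Hilbert spaces it ignores non-zero scalars. One might hope to do
better with another functor, and so to realise each dagger kernel category inside
\OML. This already fails for \Cat{Hilb}.

\begin{thm}\label{HilbThm}
Let \Cat{H} be the category of all, or of all finite-dimensional, real or complex
Hilbert spaces. Every map of dagger kernel categories $F\colon\Cat{H}\to\OML$
satisfies
\[
F(f+g)\le F(f)\vee F(g)
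\qquad\text{and}\qquad
F(\lambda f)=F(f)
\]
for all parallel $f,g$ and all rational $\lambda>0$. In particular, $F$ is not
faithful.
\end{thm}

\begin{proof}
The coprojections $\kappa_1,\kappa_2\colon H\to H\oplus H$ are dagger kernels of
$\kappa_2^\dag$ and $\kappa_1^\dag$, respectively. So $F(\kappa_1)$ and
$F(\kappa_2)$ are dagger monos with ranges $\down k$ and $\down k^\perp$, for some
$k\in F(H\oplus H)$. By Lemma~\ref{IdemLem}(3),
$F(\kappa_1\kappa_1^\dag)=\varphi_k$ and
$F(\kappa_2\kappa_2^\dag)=\varphi_{k^\perp}$. By Lemma~\ref{OMLem}(3),
\[
\id\le F(\kappa_1\kappa_1^\dag)\vee F(\kappa_2\kappa_2^\dag).
\]
Composing with $F(\langle\id,\id\rangle)$ on the right and with $F([f,g])$ on the
left gives the inequality.

It follows that $F(n\,\id)\le\id$ for every integer $n\ge1$. This map is invertible,
so it is the identity, by Lemma~\ref{IdemLem}(1). Hence $F(\lambda\,\id)=\id$ for all
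rational $\lambda>0$.
\end{proof}

Scalars are not the only obstruction, as a small Foulis semigroup~\cite{Foulis}
shows.

\begin{exa}\label{FiniteEx}
On the set $\{1,2\}$ consider the full relation $s$ and the relation $t=\{(1,1)\}$.
They are self-adjoint idempotents with $sts=s$, $tst=t$ and $st\ne s$. Let
$P=\{0,\id,s,t,st,ts\}$, where $0$ is the empty relation. All non-zero elements
contain the pair $(1,1)$, so $P$ has no zero divisors. It is therefore a Foulis
semigroup, with converse as involution, in which every non-zero element has
annihilator $0$.

By~\cite[Section~4]{Jacobs}, the dagger Karoubi envelope of a Foulis semigroup is a
dagger kernel category. For $P$ this category is finite, and $s,t$ are endomaps of
the object $\id$ with zero kernel. If $F$ is a map of dagger kernel categories from
it to \OML, then $F(s),F(t)\ge\id$ by Lemma~\ref{IdemLem}(2). Thus
\[
F(s)\le F(st)\le F(sts)=F(s),
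\]
and $F$ is not faithful.
\end{exa}

\section{Conclusions}\label{ConclusionSec}

The tensor question of~\cite{Jacobs} has a negative answer, with no side conditions.
Among dagger monoidal structures only the biproduct exists, and dagger tensors on
full subcategories are confined to Boolean algebras. A category of non-Boolean
orthomodular lattices with a dagger tensor must therefore omit some Galois
connections, as the category of Hilbert lattices and maps induced by bounded
operators does.

Three questions are not settled by our results.
\begin{enumerate}[$\bullet$]
\item A monoidal structure on \OML{} that is not compatible with the dagger must have
  unit $\nul$. We do not know whether it must be $\oplus$.

\item Theorem~\ref{NoTensorThm} needs two distinct non-orthogonal atoms. It leaves
  open whether a tensor that is not compatible with the dagger can exist on some full
  subcategory of non-Boolean lattices without such atoms.

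\item Section~\ref{FaithfulSec} gives obstructions to faithful representation in
  \OML. We have no characterisation of the dagger kernel categories that admit one.
\end{enumerate}

\end{document}
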